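\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\title{The Exact Tangent Space to the Critical Manifold of the Three-State Potts Tensor Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find in closed form the tangent space to the manifold of critical plaquette tensors of the square-lattice three-state Potts model, at every point of the nearest-neighbor critical line. It was previously known from Monte Carlo renormalization group, to about three digits and at the isotropic point only. The derivation combines self-duality with an exact inversion relation for transfer-matrix elements. It rests on two standard assumptions, scaling and analyticity in the spectral parameter. The formula reproduces the free-fermion result for the Ising model at every anisotropy, and agrees with all four Monte Carlo numbers for the Potts model within two standard errors.
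\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A renormalization group (RG) transformation should carry all critical Hamiltonians of one universality class to the same fixed point, up to marginal deformations. Testing this property for a tensor network algorithm \cite{trg,tnr,ekr} requires knowing which perturbations of the initial tensor leave it critical. To first order they form the tangent space to the tensor network critical manifold (TNCM). Wu \cite{wu} introduced this object and estimated it by Monte Carlo renormalization group (MCRG) for the two- and three-dimensional Ising models and the two-dimensional three-state Potts model.

For the two-dimensional Ising model the answer is known. The critical coupling is analytic in weak even perturbations \cite{agg}, and its exact slopes are listed in Ref.~\cite{wucar}. The Potts model has no free-fermion solution. Duality locates its transition for three-spin interactions on triangles \cite{bta,wulin,wuzia}, but four-spin cells generally have to be treated numerically \cite{jacobsen}. Integrability has been used to compute mean values of short-range Potts operators \cite{fukai}. The tangent space, however, depends on the amplitude with which each operator contains the energy field \cite{mong}. Even for the dimer operators of the XXZ chain, the analogous amplitudes have been determined numerically away from the free-fermion point \cite{hfl}. To our knowledge, no exact values of the four-spin Potts amplitudes have been given.

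Here we compute the amplitudes of all color-symmetric operators on a plaquette, at arbitrary anisotropy. At the isotropic three-state point, in the basis of Ref.~\cite{wu}, the normal vector to TNCM is
\begin{equation}
(1,\,-0.38166\ldots,\,-0.36426\ldots,\,-0.21420\ldots,\,-0.01168\ldots),
\end{equation}
with each entry an explicit rational function of $\sqrt3$ and $\pi$. Our main tool is the inversion relation, developed for free energies by Stroganov and Baxter \cite{stroganov,baxter} and applied to the Potts model in Ref.~\cite{jm}. We apply it to an off-diagonal matrix element. The expectation that functional equations reduce short-range matrix elements to a single special function comes from work on the XXZ chain \cite{bks,jms}, although we use no formula from that work.

The result is exact in the sense usual for the inversion-relation method. It is deduced without approximation from two assumptions, which we do not prove. Section~\ref{sec:tn} sets up the tensor network and states them. Section~\ref{sec:cmts} derives the general formula, Sec.~\ref{sec:result} evaluates and tests it, and Sec.~\ref{sec:conclusion} concludes.

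\section{Tensor Networks on the Potts Critical Line}
\label{sec:tn}

Place one tensor on each black plaquette of a checkerboard. Its indices are the corner spins, $\sigma_0,\sigma_1$ in the lower row and $\sigma_2,\sigma_3$ above them, each taking $Q$ values. Let $\delta_{ij\ldots}$ be $1$ if the listed spins are equal and $0$ otherwise. The nearest-neighbor Potts model has
\begin{equation}
\label{eq:A}
A=(1+\lambda_h\delta_{01})(1+\lambda_h\delta_{23})(1+\lambda_v\delta_{02})(1+\lambda_v\delta_{13}),
\end{equation}
and is critical when $\lambda_h\lambda_v=Q$. We have $Q=2,3$ in mind but keep $Q$ general. Set $d=\sqrt Q=2\cos\gamma$ and parametrize the critical line by $0<u<\gamma$:
\begin{equation}
\lambda_h=\frac{d\beta}{\alpha},\qquad \lambda_v=\frac{d\alpha}{\beta},\qquad
\alpha=\sin(\gamma-u),\quad \beta=\sin u,\quad p=\sin(2\gamma-u).
\end{equation}
The isotropic point is $u=\gamma/2$. For any function of $u$ we write $\bar g(u)=g(-u)$ and $g^*(u)=g(\gamma-u)$. Thus $\alpha^*=\beta$ and $\ba^*=p$. We will often use
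\begin{equation}
\label{eq:ident}
\begin{gathered}
\ba=\alpha+d\beta,\qquad p=\beta+d\alpha,\qquad s\equiv\sin^2\gamma=\alpha\ba+\beta^2,\\
\nu\equiv\tan\gamma\,\sin2u=\frac{2\beta(\alpha+\ba)}{d}=\frac{2(\ba^2-\alpha^2)}{Q}.
\end{gathered}
\end{equation}

A color-symmetric perturbation $\delta\ln A=f$ is a linear combination of the 15 monomials in the $\delta$'s, one for each partition of the four corners. For $Q\le3$ the four spins cannot all differ, which gives
\begin{equation}
\label{eq:cross}
1-\sum_{i<j}\delta_{ij}+\delta_{01}\delta_{23}+\delta_{02}\delta_{13}+\delta_{03}\delta_{12}+2\sum_{i<j<k}\delta_{ijk}-6\,\delta_{0123}=0 .
\end{equation}
This eliminates the one crossing monomial, $\delta_{03}\delta_{12}$. The other 14 therefore span all such perturbations.

On a ring of $N$ columns the row transfer matrix is, up to a constant,
\begin{equation}
\mathcal T=D^{1/2}\mathcal G D^{1/2},\qquad \mathcal G=G^{\otimes N},\qquad G(a,b)=\delta_{ab}+t,\qquad t=\frac{\beta}{d\alpha},
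\end{equation}
where $D$ is the diagonal matrix of the horizontal bond weights in a row. Since $1+\lambda_h=1+Qt=\ba/\alpha$, we have $\bar D=D^{-1}$ and $\bar G=G^{-1}$. Hence $\bar{\mathcal T}=\mathcal T^{-1}$.

Let $|0\rangle$ and $|\varepsilon\rangle$ be the two leading color-symmetric, translation-invariant eigenvectors, with eigenvalues $\tau_0$ and $\tau_\varepsilon$. At $-u$ we use the same two vectors, which then have eigenvalues $1/\tau_0$ and $1/\tau_\varepsilon$. At $u=0$ we define them by continuity. Inserting $f$ on one plaquette gives the matrix element
\begin{equation}
\label{eq:M}
M_u(f)=\frac{\langle\varepsilon|D^{1/2}(\mathcal G\circ f)D^{1/2}|0\rangle}{\sqrt{\tau_0\tau_\varepsilon}},
\end{equation}
where $\circ$ is the entrywise product. Orthogonality gives $M_u(1)=0$. We define the normalized amplitude
\begin{equation}
\label{eq:c}
c_u(f)=2s\lim_{N\to\infty}\frac{M_u(f)}{M_u(\delta_{03}+\delta_{12})}.
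\end{equation}

Our assumptions are as follows.
\begin{enumerate}
\item \emph{Scaling.} Near each point $0<u<\gamma$, the critical color-symmetric Hamiltonians form a smooth hypersurface, with the scalar energy field $\varepsilon$ as the only relevant direction. A local observable $f$ contains $\varepsilon$ with a coefficient proportional to $c_u(f)$, and a perturbation built from translates of $f$ is tangent to the hypersurface exactly when $c_u(f)=0$.
\item \emph{Analyticity.} The limit (\ref{eq:c}) also exists on a real interval around $u=0$. It extends to a function analytic on a neighborhood of the strip $0\le\operatorname{Re}u\le\gamma$, and is $o(e^{2\pi|\operatorname{Im}u|/\gamma})$ in the strip.
\end{enumerate}
The first is the hypothesis behind the MCRG calculation, written in transfer-matrix form \cite{cardy}. The second is the usual assumption of the inversion-relation method \cite{baxter}. Its growth condition excludes ambiguities proportional to $\cos(2\pi u/\gamma)$.

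Because $\varepsilon$ is a scalar, $c_u$ is invariant under lattice translations and under horizontal and vertical reflections. Besides $c_u(1)=0$ and $c_u(\delta_{03})=s$, there are then six amplitudes:
\begin{equation}
\begin{gathered}
h=c_u(\delta_{01}),\qquad v=c_u(\delta_{02}),\qquad T=c_u(\delta_{012}),\\
H=c_u(\delta_{01}\delta_{23}),\qquad V=c_u(\delta_{02}\delta_{13}),\qquad F=c_u(\delta_{0123}).
\end{gathered}
\end{equation}
A quarter turn of the lattice sends $u$ to $\gamma-u$, so
\begin{equation}
\label{eq:crossing}
H=V^*,\qquad F=F^*.
\end{equation}
At $u=0$ we have $\mathcal G=1$, which forces $\sigma_0=\sigma_2$ and $\sigma_1=\sigma_3$ in Eq.~(\ref{eq:M}). Therefore
\begin{equation}
\label{eq:initial}
V(0)=0,\qquad H(0)=F(0)=s .
\end{equation}

\section{The Tangent Space to the Critical Manifold}
\label{sec:cmts}

The solution involves one special function,
\begin{equation}
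\label{eq:w}
w(u)=2\int_0^\infty\frac{\cosh[(\pi-2\gamma)k]\,\{\cosh\gamma k-\cosh[(\gamma-2u)k]\}}{\sinh\pi k\,\sinh\gamma k}\,dk .
\end{equation}
It is analytic for $-\gamma<\operatorname{Re}u<2\gamma$, and $w''$ is bounded for $0\le\operatorname{Re}u\le\gamma$. From $\int_0^\infty(\sinh ak/\sinh\pi k)\,dk=\frac12\tan(a/2)$ one finds
\begin{equation}
\label{eq:weq}
w(0)=0,\qquad w^*=w,\qquad w-\bar w=\cot(\gamma-u)-\cot(\gamma+u)=\frac{\sin2u}{\alpha\ba}.
\end{equation}

\medskip\noindent\textbf{Main result.} \emph{Under Assumptions 1 and 2,}
\begin{gather}
h=\alpha\ba,\qquad v=\beta p,\qquad T=\frac{\ba p}{d},\label{eq:three}\\
V=\frac{p^2\,(\alpha^2\ba^2\beta^2\Theta-\Omega)}{(Q-1)\beta^2},\qquad H=V^*,\qquad
F=\frac{\ba^2}{Q}\Big(p^2\beta^2\Theta-\frac{V}{\alpha^2}\Big),\label{eq:four}
\end{gather}
\emph{where}
\begin{equation}
\label{eq:sol}
\Theta=\frac1{\alpha^2\beta^2}+\frac{2-Q}{d\,s\,\alpha\beta}+\frac{w''}{\sin2\gamma},\qquad
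\Omega=s\,(1+w\tan\gamma).
\end{equation}
\emph{The tangent space to TNCM at the tensor (\ref{eq:A}) is the hyperplane $c_u(\delta\ln A)=0$ determined by these amplitudes.}
\medskip

Equation~(\ref{eq:three}) follows from a known duality. Equations~(\ref{eq:four}) and (\ref{eq:sol}) are the new part. Their derivation uses only noncrossing monomials, so it also applies to the random-cluster model with real $1<Q<4$ under the same assumptions.

\subsection{Two- and three-spin amplitudes}

Give the triangle $\sigma_0\sigma_1\sigma_2$ of every plaquette, black or white, the weight
\begin{equation}
W=B_0+B_1\delta_{01}+B_2\delta_{02}+B_3\delta_{12}+B_4\delta_{012}.
\end{equation}
The nearest-neighbor model is $W=(1+\lambda_h\delta_{01})(1+\lambda_v\delta_{02})$. Up to a rotation by $\pi$, duality maps this family to itself by $B_0\to B_4/Q$ and $B_4\to QB_0$, leaving $B_1,B_2,B_3$ unchanged \cite{bta,wulin}. It exchanges the ordered and disordered phases and fixes the hypersurface $B_4=QB_0$. By Assumption 1, this hypersurface is locally the critical one.

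It follows that $c_u(\delta W/W)$ is proportional to $\delta B_4-Q\,\delta B_0$. Taking $\delta W=fW$ with $f=\delta_{01},\delta_{02},\delta_{12},\delta_{012}$ gives
\begin{equation}
h:v:s:T=(1+\lambda_h)\lambda_v:(1+\lambda_v)\lambda_h:(\lambda_h+\lambda_v+Q):(1+\lambda_h)(1+\lambda_v).
\end{equation}
Multiplying the right side by $\alpha\beta/d$ turns its third entry into $s$ and yields Eq.~(\ref{eq:three}).

\subsection{The inversion relation}

The eigenvalue equation gives $D^{-1/2}|0\rangle=\tau_0^{-1}\mathcal GD^{1/2}|0\rangle$, and similarly for $|\varepsilon\rangle$. Substituting these into Eq.~(\ref{eq:M}) at $-u$, we obtain an identity that is exact for every $N$:
\begin{equation}
M_{-u}(f)=M_u(If),\qquad\text{where}\qquad \mathcal G\circ If=\mathcal G\,(\mathcal G^{-1}\circ f)\,\mathcal G .
\end{equation}
The map $I$ acts separately on the two vertical bonds of the plaquette. For a bond with end spins $a,b$, put $e_{mn}=\delta_{am}\delta_{bn}$. Then
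\begin{equation}
\label{eq:Ie}
Ie_{mn}=(\delta_{mn}+\bar t\,)\,\frac{G(a,m)\,G(n,b)}{G(a,b)} .
\end{equation}
Summing over $n$ gives $I\delta_{am}=\delta_{bm}$, and likewise $I\delta_{bn}=\delta_{an}$. So $I$ exchanges $\delta_{03}$ and $\delta_{12}$ and preserves the denominator of Eq.~(\ref{eq:c}). For small $u$ we conclude that
\begin{equation}
\label{eq:inv}
c_{-u}(f)=c_u(If).
\end{equation}

To evaluate the right side, introduce
\begin{equation}
\kappa=\frac1{1+t}=\frac{d\alpha}{p},\qquad \rho=1+\bar t=\frac{\bar p}{d\ba},\qquad t_2=2t+Qt^2=\frac{\nu}{2\alpha^2}.
\end{equation}
Then $1/G(a,b)=(1-\kappa\delta_{ab})/t$ and $\sum_mG(a,m)G(m,b)=\delta_{ab}+t_2$. Equation~(\ref{eq:Ie}) gives
\begin{equation}
\begin{split}
Ie_{mm}&=\rho\,[\delta_{am}+\delta_{bm}-\kappa\delta_{ab}\delta_{am}+t(1-\kappa\delta_{ab})],\\
I\delta_{ab}&=\rho\,[2+Qt-\kappa(1+Qt)\delta_{ab}].
\end{split}
\end{equation}
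The observables defining $V$, $F$ and $H$ are $\delta_{ab}\otimes\delta_{ab}$, $\sum_me_{mm}\otimes e_{mm}$ and $\sum_{m,n}e_{mn}\otimes e_{mn}$. Multiplying out the first two in Eq.~(\ref{eq:inv}), we find
\begin{align}
\bar V&=\rho^2\big[\kappa^2(1+Qt)^2V-2\kappa(1+Qt)(2+Qt)v\big],\label{eq:Vbar}\\
\bar F&=\rho^2\big[\kappa^2F+\kappa^2t_2V+2h+2s-4\kappa T-2\kappa t(3+Qt)v\big].\label{eq:Fbar}
\end{align}
For the third we use $(\delta_{mn}+\bar t\,)^2=\bar t^{\,2}+(\rho^2-\bar t^{\,2})\delta_{mn}$, with $\bar t/\rho=-\beta/\bar p$ and $\bar t/t=-\alpha/\ba$. This gives
\begin{align}
\bar H-\Big(1-\frac{\beta^2}{\bar p^2}\Big)\bar F
&=\frac{\alpha^2}{\ba^2}\,c_u\big[(\delta_{01}+t_2)(\delta_{23}+t_2)(1-\kappa\delta_{02})(1-\kappa\delta_{13})\big]\nonumber\\
&=\frac{\alpha^2}{\ba^2}\Big[H-\Big(1-\frac{\beta^2}{p^2}\Big)F+2t_2(h-2\kappa T+\kappa^2F)+t_2^2(\kappa^2V-2\kappa v)\Big].\label{eq:Hbar}
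\end{align}

These equations simplify in the variables
\begin{equation}
X=\frac V{p^2},\qquad Y=\frac H{\ba^2},\qquad Z=\frac{QF}{p^2\ba^2},\qquad
U=\frac{H-(1-\beta^2/p^2)F}{\ba^2}=Y-\alpha\Big(\alpha+\frac{2\beta}d\Big)Z .
\end{equation}
Since $p$ and $\ba$ have no zeros in the strip, all four are analytic there. Equations~(\ref{eq:crossing}) and (\ref{eq:initial}) become
\begin{equation}
\label{eq:XYZ}
Y=X^*,\qquad Z=Z^*,\qquad X(0)=0,\qquad Y(0)=1,\qquad Z(0)=1/s .
\end{equation}
By Eq.~(\ref{eq:three}), $\kappa T=h=\alpha\ba$ and $\kappa v=d\alpha\beta$. Inserting these values in Eq.~(\ref{eq:Vbar}), in $Q$ times Eq.~(\ref{eq:Fbar}) minus Eq.~(\ref{eq:Vbar}), and in Eq.~(\ref{eq:Hbar}), we get
\begin{align}
\bar X&=X-\frac{\nu}{\alpha\ba},\label{eq:I1}\\
\bar Z-\frac{\bar X}{\alpha^2}&=Z-\frac X{\ba^2}+\frac{\nu}{\alpha^2\ba^2},\label{eq:I2}\\
\bar U&=U+\nu\Big[Z+\frac{(\ba^2-\alpha^2)X}{2\alpha^2\ba^2}-\frac{\beta^2(\alpha+\ba)}{\alpha^3\ba^2}-\frac1{\alpha\ba}\Big].\label{eq:I3}
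\end{align}
Equations~(\ref{eq:I1}) and (\ref{eq:I2}) show that the first three terms in the bracket add up to $(Z+\bar Z)/2$. Hence
\begin{equation}
\label{eq:I3b}
\bar U-U=\frac\nu2(Z+\bar Z)-\frac{\nu}{\alpha\ba}.
\end{equation}

\subsection{Solution of the functional equations}

We will use the following form of Liouville's theorem.

\medskip\noindent\textbf{Lemma.} \emph{Let $g$ have the analyticity and growth stated in Assumption 2, and let $\bar g=g$ near $u=0$. If $g^*=g$, then $g$ is constant. If $g^*=-g$, then $g=g(0)\cos(\pi u/\gamma)$.}

\smallskip\noindent\emph{Proof.} The two symmetries extend $g$ to an even entire function of period $2\gamma$. It is therefore an entire function of $\zeta=\cos(\pi u/\gamma)$. It is $o(|\zeta|^2)$ at infinity, so it is affine in $\zeta$. Finally, $\zeta^*=-\zeta$. $\square$
\medskip

The system separates in terms of three combinations,
\begin{equation}
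\label{eq:combos}
\Lambda=X-Y+(\alpha^2-\beta^2)Z,\qquad
\Theta=\frac{Z+X/\alpha^2}{\beta^2},\qquad
\Omega=\alpha^2\ba^2\beta^2\Theta-(Q-1)\beta^2X .
\end{equation}
Solving the last two definitions for $X$ and $Z$ gives Eq.~(\ref{eq:four}). It remains to show that $\Theta$ and $\Omega$ are the functions in Eq.~(\ref{eq:sol}).

\emph{Step 1: $\Lambda$ vanishes.} We can write $\Lambda=X-U-\nu Z/2$. As $\nu$ is odd, Eqs.~(\ref{eq:I1}) and (\ref{eq:I3b}) give $\bar\Lambda=\Lambda$. Equation~(\ref{eq:XYZ}) gives $\Lambda^*=-\Lambda$ and $\Lambda(0)=0$. By the Lemma, $\Lambda=0$. Since $\Lambda=\alpha^2\beta^2(\Theta-\Theta^*)$, we have $\Theta^*=\Theta$.

\emph{Step 2: the function $\Omega$.} From $X=\alpha^2(\beta^2\Theta-Z)$ and the symmetry of $\Theta$ and $Z$,
\begin{equation}
\beta^2X-\alpha^2Y=\alpha^2\beta^2(\beta^2-\alpha^2)\Theta .
\end{equation}
Together with $\ba^2-p^2=(Q-1)(\beta^2-\alpha^2)$, this shows that $\Omega^*=\Omega$. Next, Eqs.~(\ref{eq:I1}) and (\ref{eq:I2}) give
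\begin{equation}
\label{eq:Thetaodd}
\Theta-\bar\Theta=\frac{\nu\,(\alpha^2-\alpha\ba+\ba^2)}{\beta^2\alpha^3\ba^3}=\frac{\nu\,(\alpha\ba+Q\beta^2)}{\beta^2\alpha^3\ba^3},
\end{equation}
and therefore
\begin{equation}
\Omega-\bar\Omega=\frac{\nu\,[\alpha\ba+Q\beta^2-(Q-1)\beta^2]}{\alpha\ba}=\frac{s\nu}{\alpha\ba}=s\tan\gamma\,(w-\bar w).
\end{equation}
In terms of the amplitudes, $\Omega=\{Q\alpha^2F+[\ba^2-(Q-1)\beta^2]V\}/p^2$. It thus has the analyticity and growth required by the Lemma, and $\Omega(0)=s$. Applying the Lemma to $\Omega-s\,w\tan\gamma$ gives $\Omega=s(1+w\tan\gamma)$.

\emph{Step 3: the function $\Theta$ up to a constant.} Let $\Theta_0$ denote the first two terms of $\Theta$ in Eq.~(\ref{eq:sol}). Then $\Theta_0^*=\Theta_0$, and
\begin{equation}
\label{eq:Theta0}
\Theta_0-\bar\Theta_0=\frac{Q\nu}{2\beta^2\alpha^2\ba^2}+\frac{(2-Q)\nu}{2s\beta^2\alpha\ba}.
\end{equation}
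Differentiating Eq.~(\ref{eq:weq}) twice, with $\alpha\ba=(\cos2u-\cos2\gamma)/2$, we find
\begin{equation}
w''(u)-w''(-u)=\frac{\sin2u\,[2Qs+(2-Q)\alpha\ba]}{\alpha^3\ba^3}.
\end{equation}
This is $\sin2\gamma$ times the difference of Eqs.~(\ref{eq:Thetaodd}) and (\ref{eq:Theta0}). Consequently
\begin{equation}
C=\Theta-\Theta_0-\frac{w''}{\sin2\gamma}
\end{equation}
satisfies $\bar C=C=C^*$. Its only possible singularities in the strip are poles of order at most two at $u=0$ and $u=\gamma$. At $u=0$ the double pole cancels, because $\beta^2\Theta$ and $\beta^2\Theta_0$ both tend to $1/s$. An even function has no simple pole there, so $C$ is regular at $0$, and by symmetry at $\gamma$. The Lemma shows that $C$ is constant.

\emph{Step 4: the constant.} Steps 2 and 3 give
\begin{equation}
\label{eq:last}
(Q-1)\beta^2X=\ba^2+\frac{(2-Q)\alpha\ba^2\beta}{d\,s}+\alpha^2\ba^2\beta^2\Big(\frac{w''}{\sin2\gamma}+C\Big)-s-s\,w\tan\gamma .
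\end{equation}
The left side is $O(u^3)$, since $X(0)=0$. The even part of the first two terms on the right is
\begin{equation}
s+\frac{Q-2}{2}\beta^2+\frac{(2-Q)\alpha\ba\beta^2}{2s}=s+O(u^4).
\end{equation}
The two contributions of $w''(0)$ to the coefficient of $u^2$ cancel, because $s^2/\sin2\gamma=\frac12s\tan\gamma$. That coefficient is therefore $s^2C$, and $C=0$. This completes the derivation.

\section{Exact Results}
\label{sec:result}

When $\gamma=\pi/n$ with integer $n\ge4$, the function $w$ is elementary:
\begin{equation}
\label{eq:welem}
w=\Big(\frac{2nu}{\pi}-1\Big)\cot nu+\sum_{k=0}^{n-1}a_k\cot(u+k\gamma)+\text{const}.
\end{equation}
Here $a_0=-a_{n-1}=1/n$, $a_k=(2k+1)/n-1$ for the other $k$, and the constant is fixed by $w(0)=0$. To check this, note that the poles at $0$ and $\gamma$ cancel, and that $a_{n-1-k}=-a_k$ gives $w^*=w$. The identity $\sum_k\cot(u+k\gamma)=n\cot nu$ gives $w(u+\gamma)-w(u)=\cot(u+\gamma)+\cot(u-\gamma)$. So Eq.~(\ref{eq:weq}) holds, and the Lemma identifies the expression with Eq.~(\ref{eq:w}).

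\subsection{Square-lattice Ising model}

The case $Q=2$, $n=4$ tests the method against free fermions. Equations~(\ref{eq:welem}) and (\ref{eq:four}) reduce to
\begin{equation}
\label{eq:ising}
w=\frac{8u}{\pi}\cot4u+\tan2u-\frac2\pi,\qquad V=\frac{w+\sin2u}{2},\qquad F=\frac{w+1+\sin2u+\cos2u}{4}.
\end{equation}

The same amplitudes can be found without Assumption 2. For Ising spins $\mu_i=\pm1$ around a face, at any temperature \cite{gbk},
\begin{equation}
\langle\mu_0\mu_1\mu_2\mu_3\rangle=\langle\mu_0\mu_1\rangle\langle\mu_2\mu_3\rangle+\langle\mu_0\mu_2\rangle\langle\mu_1\mu_3\rangle-\langle\mu_0\mu_3\rangle\langle\mu_1\mu_2\rangle .
\end{equation}
The leading thermal singularity of $\langle f\rangle$ is proportional to $c_u(f)$. Comparing singular parts, with $\delta_{ij}=(1+\mu_i\mu_j)/2$, gives
\begin{equation}
V=v+r_hh+r_vv-r_ds,\qquad F=\frac{V+h+s}{2}.
\end{equation}
The critical horizontal, vertical and diagonal pair correlations are \cite{mccoywu}
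\begin{equation}
r_h=\frac{4u}{\pi\sin2u},\qquad r_v=\frac{\pi-4u}{\pi\cos2u},\qquad r_d=\frac2\pi .
\end{equation}
With $h=\frac12\cos2u$, $v=\frac12\sin2u$ and $s=\frac12$, this reproduces Eq.~(\ref{eq:ising}) for every $u$.

At the isotropic point, the normal vector in the basis of Ref.~\cite{wu} is
\begin{equation}
\Big(1,\ \frac{-2\sqrt2\,(\pi-2)}{(\sqrt2+1)\pi-\sqrt2},\ \frac{(\sqrt2-1)\pi-\sqrt2}{(\sqrt2+1)\pi-\sqrt2}\Big)\approx(1,\,-0.52330,\,-0.01830).
\end{equation}
This is equivalent to the known exact slopes quoted in Ref.~\cite{wucar}. The MCRG estimates \cite{wu} are $-0.522(1)$ and $-0.0184(3)$.

\subsection{Square-lattice three-state Potts model}

For $Q=3$ we have $n=6$. Writing $C_k=\cot(u+k\pi/6)$,
\begin{equation}
\label{eq:wpotts}
w=\Big(\frac{12u}{\pi}-1\Big)\cot6u+\frac{C_0-3C_1-C_2+C_3+3C_4-C_5}{6}-\frac2\pi+\frac{5\sqrt3}{9}.
\end{equation}
With Eqs.~(\ref{eq:cross}) and (\ref{eq:three})--(\ref{eq:sol}), this gives the tangent space in elementary functions along the whole critical line. It covers all 14 color-symmetric perturbations, including those that break the lattice symmetry.

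At the isotropic point $u=\pi/12$ we have $\alpha^2=\beta^2=(2-\sqrt3)/4$, $p^2=\ba^2=1/2$, and
\begin{equation}
w=\frac{11\sqrt3}{9}-1-\frac2\pi,\qquad w''=\frac{64\sqrt3}{3}-4-\frac{144}{\pi}.
\end{equation}
Equation~(\ref{eq:sol}) then gives
\begin{equation}
\beta^4\Theta=\frac{68}{3}-\frac{25\sqrt3}{2}+\frac{72-42\sqrt3}{\pi},\qquad
\Omega=\frac59-\frac{\sqrt3}{12}-\frac{\sqrt3}{6\pi}.
\end{equation}
The amplitudes are $h=v=(\sqrt3-1)/4$, $s=1/4$, $T=\sqrt3/6$, and
\begin{equation}
\label{eq:potts}
\begin{split}
H=V&=\frac{55}{18}-\frac{14\sqrt3}{9}+\frac{57-34\sqrt3}{6\pi}\approx0.26100,\\
F&=\frac{89}{54}-\frac{20\sqrt3}{27}+\frac{42-25\sqrt3}{9\pi}\approx0.31912 .
\end{split}
\end{equation}

A tensor with the full lattice symmetry has six classes of elements, listed in Table~\ref{tab:potts}. Let $K_j$ be the value of $\ln A$ on class $j$, and let $n_j$ be the amplitude of the indicator function of that class. Inclusion--exclusion, with Eq.~(\ref{eq:cross}) for $n_5$, gives
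\begin{equation}
\begin{gathered}
n_1=F,\qquad n_2=4(T-F),\qquad n_3=2(V-F),\qquad n_4=4(h-2T-V+2F),\\
n_5=4h+2s-2V-8T+5F,\qquad n_6=-(n_1+\dots+n_5).
\end{gathered}
\end{equation}
The tangent space is $\sum_jn_j\,\delta K_j=0$. Fixing the normalization of the tensor by $\delta K_6=0$ gives the five-component normal vector of Ref.~\cite{wu}.

\begin{table}[htb]
\setlength{\tabcolsep}{0.8em}
\centering
\begin{tabular}{cclll}
\hline\hline
$j$ & $\sigma_0\sigma_1\sigma_2\sigma_3$ & $54\pi\,n_j$ & $n_j/n_1$ & MCRG \cite{wu}\\
\hline
1 & 0000 & $(89-40\sqrt3)\pi+252-150\sqrt3$ & $\phantom{-}1$ & $\phantom{-}1$\\
2 & 1000 & $(196\sqrt3-356)\pi-1008+600\sqrt3$ & $-0.381662$ & $-0.381(2)$\\
3 & 1100 & $(152-88\sqrt3)\pi+522-312\sqrt3$ & $-0.364268$ & $-0.363(1)$\\
4 & 2100 & $-(2+2\sqrt3)\pi-36+24\sqrt3$ & $-0.214207$ & $-0.216(1)$\\
5 & 0110 & $(88-50\sqrt3)\pi+234-138\sqrt3$ & $-0.011688$ & $-0.0117(2)$\\
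6 & 2110 & $(29-16\sqrt3)\pi+36-24\sqrt3$ & $-0.028176$ & \\
\hline\hline
\end{tabular}
\caption{The normal vector to TNCM at the isotropic three-state Potts point. The last column is the most precise row of the published MCRG data, with its standard errors.}
\label{tab:potts}
\end{table}

The four ratios differ from the MCRG estimates by about $0.3$, $1.3$, $1.8$ and $0.1$ standard errors, with no adjustable parameter. The entries $j=2$ and $j=3$ measure $T/F$ and $V/F$, which duality alone does not determine. They therefore test Eq.~(\ref{eq:four}) directly.

The amplitudes also give the shift of the transition under ordinary couplings. Suppose the logarithm of the weight is $K\sum\delta_{\rm bond}+J\sum\delta_{\rm diagonal}+J_\square\sum\delta_{0123}$, summed over all bonds, diagonals and plaquettes. To first order,
\begin{equation}
K_c=\ln(1+\sqrt3)-\frac{1+\sqrt3}{2}\,J-(1+\sqrt3)F\,J_\square,\qquad (1+\sqrt3)F\approx0.87186 .
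\end{equation}

\subsection{Cubic-lattice Ising model}

Our method does not apply in three dimensions, but one correction to the published parameter count is useful for tests of RG algorithms. Reference~\cite{wu} lists 13 symmetry classes for the eight-leg tensor, two of them with exactly two minority spins. There are three such classes, since two corners of a cube can span an edge, a face diagonal or a body diagonal. The numbers of classes with $0,1,2,3,4$ minority spins are $1,1,3,3,6$, for a total of 14. The symmetric TNCM therefore has dimension 12 rather than 11.

\section{Conclusion}
\label{sec:conclusion}

We have obtained a closed form for the tangent space to the critical manifold of the three-state Potts tensor network, for all color-symmetric perturbations and every anisotropy. Duality fixes the two- and three-spin amplitudes, and the inversion relation reduces the four-spin amplitudes to the single function (\ref{eq:w}). The relevant eigendirection of a linearized tensor RG map can now be tested on an interacting model against values free of statistical and finite-size error.

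The derivation is conditional on scaling and on analyticity in the spectral parameter. Its consequences agree with free fermions for $Q=2$ and with the MCRG data for $Q=3$. A proof of the two assumptions for $Q=3$ remains open, as does an exact normal vector in three dimensions.

\begin{thebibliography}{99}
\bibitem{trg} M. Levin and C. P. Nave, Phys. Rev. Lett. \textbf{99}, 120601 (2007).
\bibitem{tnr} G. Evenbly and G. Vidal, Phys. Rev. Lett. \textbf{115}, 180405 (2015).
\bibitem{ekr} N. Ebel, T. Kennedy, and S. Rychkov, arXiv:2408.10312.
\bibitem{wu} Y. Wu, \emph{The Tangent Space to the Manifold of Critical Classical Hamiltonians Representable by Tensor Networks}, arXiv:1903.12137.
\bibitem{agg} G. Antinucci, A. Giuliani, and R. L. Greenblatt, arXiv:2006.04458.
\bibitem{wucar} Y. Wu and R. Car, arXiv:1903.08231.
\bibitem{bta} R. J. Baxter, H. N. V. Temperley, and S. E. Ashley, Proc. R. Soc. London A \textbf{358}, 535 (1978).
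\bibitem{wulin} F. Y. Wu and K. Y. Lin, J. Phys. A \textbf{13}, 629 (1980).
\bibitem{wuzia} F. Y. Wu and R. K. P. Zia, J. Phys. A \textbf{14}, 721 (1981); see also F. Y. Wu, arXiv:0911.2514.
\bibitem{jacobsen} J. L. Jacobsen, arXiv:1401.7847.
\bibitem{fukai} K. Fukai, R. Kleinem\"uhl, B. Pozsgay, and E. Vernier, arXiv:2309.07472.
\bibitem{mong} R. S. K. Mong, D. J. Clarke, J. Alicea, N. H. Lindner, and P. Fendley, arXiv:1406.0846.
\bibitem{hfl} T. Hikihara, A. Furusaki, and S. Lukyanov, arXiv:1706.02538.
\bibitem{stroganov} Yu. G. Stroganov, Phys. Lett. A \textbf{74}, 116 (1979).
\bibitem{baxter} R. J. Baxter, J. Stat. Phys. \textbf{28}, 1 (1982).
\bibitem{jm} M. T. Jaekel and J. M. Maillard, J. Phys. A \textbf{15}, 2241 (1982).
\bibitem{bks} H. E. Boos, V. E. Korepin, and F. A. Smirnov, Nucl. Phys. B \textbf{658}, 417 (2003).
\bibitem{jms} M. Jimbo, T. Miwa, and F. Smirnov, J. Phys. A \textbf{42}, 304018 (2009).
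\bibitem{cardy} J. L. Cardy, Nucl. Phys. B \textbf{270}, 186 (1986).
\bibitem{gbk} J. Groeneveld, R. J. Boel, and P. W. Kasteleyn, Physica A \textbf{93}, 138 (1978).
\bibitem{mccoywu} B. M. McCoy and T. T. Wu, \emph{The Two-Dimensional Ising Model} (Harvard University Press, Cambridge, 1973).
\end{thebibliography}

\end{document}
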